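# EFX on Hypergraphs of Girth Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lianeas, Sgouritsa and Sotiriou proved that EFX allocations exist for monotone valuations on hypergraphs of girth at least 4. We prove three exact EFX theorems for girth at least 3, where the only assumption is that two agents share at most one good. A complete EFX allocation exists under a local condition at a single agent, which covers all girth-4 hypergraphs and all simple graphs. One also exists, with no condition on triangles, if edges have size at most $r$ and there are at least $4r^4$ agents. Finally, every instance has an EFX allocation with at most one unallocated good; the previous bound was $\lfloor n/2\rfloor-1$. All three allocations can be computed in polynomial time.

## 1. Introduction

There is a set $N$ of $n$ agents and a set $M$ of $m$ indivisible goods. Each good $g$ is a hyperedge $e(g)\subseteq N$, of *size* $|e(g)|$. The goods *incident* with agent $i$ form the set $R_i=\{g:i\in e(g)\}$. Her valuation $v_i$ is monotone and satisfies $v_i(\emptyset)=0$ and $v_i(S)=v_i(S\cap R_i)$. Algorithms access valuations by value queries.

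An *allocation* $X$ consists of disjoint bundles $X_i\subseteq M$. It is *complete* if every good is allocated. It is *EFX* if
$$v_i(X_i)\ge v_i(X_j\setminus\{g\})\qquad\text{for all } i,j\in N\text{ and all } g\in X_j .$$

An instance is *linear*, or has *girth at least 3*, if $|R_i\cap R_j|\le1$ whenever $i\ne j$. A *triangle* consists of three agents and three distinct goods, one shared by each pair of the agents. Girth at least 4 means linear and triangle-free.

### Previous results

For general monotone valuations, complete EFX allocations need not exist [2, 12]. For linear instances, the best results I know of are the following.

- Christodoulou, Fiat, Koutsoupias and Sgouritsa [7] proved that complete EFX allocations exist on simple graphs. They proposed larger edges as a next step.
- Lianeas, Sgouritsa and Sotiriou [10] proved that complete EFX allocations exist, and can be computed in polynomial time, when the girth is at least 4.
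- For girth at least 3, Kaviani, Seddighin and Shahrezaei [9] obtained EFX with at most $\lfloor n/2\rfloor-1$ unallocated goods. They also obtained complete EF2X allocations, and $\frac{\sqrt2}{2}$-EFX allocations for subadditive valuations. Kakatelis, Lianeas, Sgouritsa and Sotiriou [8] gave simpler constructions for the last two results.

Other recent work restricts the valuations. Examples are multigraphs with cancelable valuations [1] and certain additive instances in which the agents have distinct favourite goods [13].

### New results

All three theorems hold for arbitrary monotone valuations, and in each the allocation can be computed in polynomial time.

**Theorem 1.** *Suppose a linear instance has an agent $0$ such that, in every triangle containing $0$, the two goods incident with $0$ have size 2. Then a complete EFX allocation exists.*

The hypothesis holds at every agent of a girth-4 hypergraph and at every agent of a simple graph. It places no restriction on triangles that avoid $0$. Theorem 1 therefore strictly generalizes both the main theorem of [10] and the existence theorem of [7]. For example, one agent whose goods all have size at most 2 is enough.

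**Theorem 2.** *Every linear instance has an EFX allocation that leaves at most one good unallocated.*

This replaces the bound $\lfloor n/2\rfloor-1$ of [9] by 1. The unallocated good may be envied.

**Theorem 3.** *Every linear instance with goods of size at most $r$ and with $n\ge4r^4$ agents has a complete EFX allocation.*

For each fixed edge size, the girth-4 assumption is thus unnecessary for all but finitely many $n$. The theorem covers, for example, all Steiner triple systems with at least 324 points. In these, any three agents not on a common edge form a triangle.

I do not prove that every linear instance has a complete EFX allocation. By Theorems 1 and 3, a counterexample would need a good of size greater than $(n/4)^{1/4}$. Also, every agent would have to lie in a triangle that uses one of her own goods of size at least 3.

**Sources of ideas.** The two basic moves below, and the parking of leftover goods on unenvied agents, come from [7, 10]. Keeping an agent unenvied by giving her lowest priority comes from [10]. Section 5 also uses envy-cycle elimination [11], rotations through several sources [6], and rainbow cycles [5]. The proof of Lemma 8 is the random-choice argument of [3, 4].

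## 2. States and their completion

All instances from now on are linear. We write $S+g$ for $S\cup\{g\}$.

We may assume that $v_i$ takes distinct values on distinct subsets of $R_i$. To arrange this, number the goods and add $\varepsilon\sum_{g\in S\cap R_i}2^g$ to $v_i(S)$. For small $\varepsilon>0$ all strict inequalities survive, so EFX for the new valuations implies EFX for the old ones. Our algorithms only compare values, so this amounts to lexicographic tie-breaking.

Fix an allocation $X$, and let $P$ be its *pool* of unallocated goods.

- Agent $i$ *wants* a set $S$ if $v_i(S)>v_i(X_i)$. She wants a good $g$ if she wants $\{g\}$.
- A good is *cold* if nobody wants it.
- An agent is *envied* if somebody wants her bundle. Otherwise she is a *source*.
- $X$ is a *state* if $X_i\subseteq R_i$ for all $i$ and every bundle with at least two goods consists of cold goods.
- A state is *settled* if every pool good is cold.

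Linearity gives the following fact.

> $(\ast)$ A set of cold goods contained in $R_t$ is not wanted by any agent other than $t$.

Hence, in a state, every envied agent holds exactly one good, and all goods held by sources are cold. Also, a cold good stays cold as long as no agent's value decreases.

We use two moves. In both, the agent's old bundle returns to the pool.

- **(S)** An agent who wants a pool good $g$ exchanges her bundle for $\{g\}$.
- **(B)** In a settled state, an *envied* agent $i$ who wants $P$ exchanges her bundle for $P\cap R_i$.

Both moves turn states into states, and the agent making move (B) becomes a source by $(\ast)$. A state is *terminal* if neither move applies. So a terminal state is settled, and no envied agent wants its pool.

Call it a *promotion* when an agent exchanges her bundle for a single good that she wants. While no value decreases, there are at most $nm$ promotions. Every (S) move is a promotion. Every (B) move releases a wanted good, and so is followed by an (S) move. A terminal state is therefore reached within $2nm$ moves.

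**Lemma 4.** *Let $X$ be a settled state. Let $Y$ be a complete allocation in which nobody is worse off and the envied agents of $X$ keep their bundles. Suppose that each source $t$ of $X$ satisfies one of the following:*

*(a) $|Y_t|\le2$;*

*(b) no agent incident with a good of $Y_t\setminus R_t$ wants $Y_t$ in $X$.*

*Then $Y$ is EFX.*

*Proof.* The envied agents of $X$ hold single goods, so only the bundles $Y_t$ of sources need checking. These consist of goods that are cold in $X$. In case (a), removing a good leaves at most one cold good.

In case (b), let $j\ne t$. If $j$ is incident with a good of $Y_t\setminus R_t$, she does not want $Y_t$ by assumption. Otherwise $Y_t\cap R_j\subseteq R_t$, and she does not want $Y_t$ by $(\ast)$. ∎

Say that a source $t$ *accepts* a pool good $p$ if $p\in R_t$, or if no agent of $e(p)$ wants $X_t\cup P$. A source who keeps her bundle and receives only goods that she accepts satisfies (b).

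**Corollary 5.** *Let $X$ be a settled state with a source $t$ such that no envied agent wants $X_t\cup P$. Then $X$ extends to a complete EFX allocation.*

*Proof.* A pool good incident with a source is accepted by that source. Every other pool good is accepted by $t$. ∎

## 3. Proof of Theorem 1

The idea is to order the neighbours of agent $0$ according to her own preferences.

Write $R_0=\{f_1,\dots,f_d\}$ with $v_0(f_1)>\dots>v_0(f_d)$. Set $\rho(0)=0$. For $j\ne0$, set $\rho(j)=a$ if $j\in e(f_a)$, and set $\rho(j)=d+1$ if $j$ shares no good with $0$. This is well defined by linearity.

Starting from the empty allocation, apply moves until a terminal state $X$ is reached. In move (S), always give the good to an agent with the largest $\rho$ among those who want it. Values never decrease, and bundles created by (B) are unenvied. Hence, throughout,
$$k\text{ envies }j\quad\Longrightarrow\quad\rho(k)\le\rho(j).\tag{1}$$
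In particular, agent $0$ is always a source. She never makes move (B), so $|X_0|\le1$.

If no envied agent wants $X_0\cup P$, apply Corollary 5. Otherwise let $j$ be an envied agent who wants $X_0\cup P$. She does not want $P$, so $X_0=\{f_b\}$ for some $b$, and $j\in e(f_b)$.

Let $X_j=\{x\}$, and let $k$ be an agent who envies $j$. Agents $k$ and $j$ share $x\ne f_b$, so $k\notin e(f_b)$. In particular $k\ne0$, and by (1) the index $a=\rho(k)$ satisfies $1\le a<b$. Since $j\notin e(f_a)$, we have $x\ne f_a$. So the agents $0,k,j$ and the goods $f_a,x,f_b$ form a triangle, and the hypothesis gives
$$e(f_a)=\{0,k\},\qquad e(f_b)=\{0,j\}.$$

Agent $0$ wants $f_a$. As $X$ is settled, $f_a$ is the entire bundle of another agent incident with it. Thus $X_k=\{f_a\}$. Define
$$X'_0=\{f_a\},\qquad X'_k=\{x\},\qquad X'_j=(P+f_b)\cap R_j,$$
and leave all other bundles unchanged. All three agents are better off, and $P+f_b$ consists of cold goods. So $X'$ is a settled state in which $j$ is a source. Agent $0$ is also a source, since the only other agent incident with $f_a$ is $k$, who prefers $x$.

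Let $\ell$ be envied in $X'$. Then $\ell\notin\{0,j\}$, so $\ell$ is not incident with $f_b$. Moreover, $\ell$ was envied in $X$, because either $\ell=k$ or her bundle is unchanged. So $\ell$ does not want $P$, and hence does not want $P+f_b$. This set is the union of $X'_j$ and the pool of $X'$. Corollary 5, applied to $X'$ and $j$, completes the proof. ∎

## 4. Proof of Theorem 2

The idea is that undoing the last move produces an agent who can hold the pool.

Starting from the empty allocation, apply moves until a terminal state $X$ with pool $P$ is reached. Choose an agent $s$ with $|X_s|\le1$ as follows.

*Case 1: some agent holding at most one good wants $P$.* Let $s$ be such an agent.

*Case 2: no agent holding at most one good wants $P$.* If no move was made, then nobody wants $M$ in the empty allocation, and every allocation is EFX. Otherwise the last move was an (S) move. Let $s$ be the agent who made it, and let $B$ be the bundle she gave up. Then $B\subseteq P\cap R_s$.

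In both cases, delete $X_s$ from the instance. Let $X'$ give $P\cap R_s$ to $s$ and agree with $X$ on the other agents. Its pool is $P\setminus R_s$.

We claim that $X'$ is a settled state. Agents other than $s$ have unchanged values, so they want no good of $P$ and no good in a bundle of size at least two. Agent $s$ is incident with no pool good. It remains to check that she wants no good in another agent's bundle of size at least two.

- In Case 1, her value has increased.
- In Case 2, her value is at least $v_s(B)$. Just before the last move she held $B$, all other bundles were as they are now, and that allocation was a state.

This proves the claim. By $(\ast)$, agent $s$ is a source of $X'$.

No agent envied in $X'$ wants $P$. In Case 1, such an agent was already envied in the terminal state $X$. In Case 2, she holds the same single good as in $X$, so the case assumption applies.

Since $P$ is the union of $X'_s$ and the new pool, Corollary 5 gives an EFX allocation of all of $M\setminus X_s$. ∎

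## 5. Proof of Theorem 3

If $r\le2$, Theorem 1 applies. So assume $r\ge3$, and put
$$k=\lceil n/r^2\rceil\ge4r^2 .$$

We maintain many sources who each hold at most one good. We show that the allocation can be completed unless all their goods are incident with one envied agent. In that case a further move makes progress.

### 5.1 Protected agents

A set $Z$ of agents is *protected* in a state if its members are sources and no good is wanted by two of them.

**Lemma 6.** *One can compute a state $X^1$ and a protected set $U_1$ of $k$ agents such that every bundle has at most one good and at most $n$ goods are wanted by anyone.*

*Proof.* Starting from the empty allocation, apply only (S) moves until the state is settled. Let $M_0$ be the set of allocated goods, so $|M_0|\le n$. For each agent $s$ with $R_s\not\subseteq M_0$, let $b_s$ be her favourite good in $R_s\setminus M_0$.

Join two agents $s,t$ if they share a good of $M_0$ or if $b_s=b_t$. This graph has at most
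$$n\binom r2+\frac{n(r-1)}2=\frac{n(r^2-1)}2$$
edges. Its average degree is at most $r^2-1$. By Turán's bound, the minimum-degree greedy algorithm finds an independent set of size at least $n/r^2$. Let $U_1$ consist of $k$ of its members.

Replace the bundle of each $s\in U_1$ by $\{b_s\}$, or by $\emptyset$ if $b_s$ is undefined. These goods are distinct and were unallocated. All bundles have at most one good, so the result $X^1$ is a state.

In $X^1$, only goods of $M_0$ are wanted. Hence the members of $U_1$ are sources, and by independence no two of them want the same good. ∎

### 5.2 The moves

The algorithm maintains a state, a protected set $Z$, and a subset $U\subseteq Z$ whose members hold at most one good each. It starts from $X^1$ with $Z=U=U_1$. From then on, no agent's value decreases.

**Basic moves.** In move (S), give the good to a member of $Z$ only if nobody outside $Z$ wants it. In that case exactly one agent wants it, so $Z$ stays protected. Move (B) is never made by a member of $Z$.

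**Cycle elimination.** In a terminal state, choose for each envied agent $j$ a *parent* who envies $j$. Choose the parent outside $Z$ whenever possible. If the parent pointers contain a cycle, let each agent on it take the good of her child on the cycle. No member of $Z$ is involved.

If there is no such cycle, the pointers form a forest whose roots are the sources. Write $\operatorname{root}(j)$ for the root of the tree containing $j$. The next two moves are used only in this situation.

**Rotation.** Suppose we have distinct sources $t_1,\dots,t_c$ with $c\ge1$, envied agents $j_1,\dots,j_c$, and pairwise disjoint sets $S_a\subseteq X_{t_a}\cup P$. Suppose that, with indices modulo $c$,
$$j_a\text{ wants }S_a\qquad\text{and}\qquad\operatorname{root}(j_a)=t_{a+1}.$$
Return the bundles $X_{t_a}$ to the pool. On the tree path from $t_{a+1}$ to $j_a$, let each agent other than $j_a$ take the good of her child on the path. Give $S_a\cap R_{j_a}$ to $j_a$.

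The paths are disjoint, everyone on them is better off, and the sets $S_a$ consist of cold goods. So the result is a state. A member of $Z$ on a path must be its root. By the choice of parents and by protection, she takes a single good that nobody else wanted. So $Z$ stays protected.

**Conversion.** Suppose that each $u\in U$ holds a good $g_u$, and that all these goods lie in $R_i$ for one envied agent $i$. Suppose also that some $s\in U$ wants $P$, and that $i$ wants $P+g_s$. Set
$$X_s\leftarrow P\cap R_s,\qquad X_i\leftarrow(P+g_s)\cap R_i,$$
and return the old good of $i$ to the pool. Remove $s$ from $U$, and then set $Z\leftarrow U\cup\{i\}$.

The two new bundles are disjoint because $R_s\cap R_i=\{g_s\}$. They consist of cold goods, and both agents are better off. So the result is a state in which $i$ is a source. The only good that $i$ shares with $u\in U$ is the cold good $g_u$. Hence the new set $Z$ is protected.

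The main step is the following.

**Proposition 7.** *Suppose the current state is terminal, the parent pointers form a forest, and $|U|\ge2r^2$. Then in polynomial time one can find a complete EFX allocation, a rotation, or a conversion.*

### 5.3 Proposition 7 implies Theorem 3

Apply basic moves and cycle eliminations until neither is available, and then invoke Proposition 7. If it returns a rotation or a conversion, perform that move and repeat.

We must show that $|U|\ge2r^2$ throughout. Only conversions shrink $U$, each by one agent. Put $q=k-2r^2\ge2r^2$, and suppose for contradiction that a $(q+1)$-st conversion occurs.

Whenever an agent changes her bundle while remaining in $U$, she is promoted to a good that she already wanted in $X^1$. She is never promoted to the same good twice. By Lemma 6, there are at most $n$ such changes in total, over all members of $U$.

Let $i_a$ be the agent $i$ of the $a$-th conversion, and fix $a\le q$. Agent $i_a$ stays in $Z$, and hence remains a source, until conversion $a+1$. Agent $i_{a+1}$ is envied at that moment, so $i_a\ne i_{a+1}$.

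Between these two conversions, $U$ has $k-a$ members. Their goods all lie in $R_{i_a}$ at the start of this period and all lie in $R_{i_{a+1}}$ at its end. By linearity, at least $k-a-1$ members change their good. The total number of changes is therefore at least
$$\sum_{a=1}^{q}(k-a-1)=\frac{q\,(k+2r^2-3)}{2}>r^2k\ge n,$$
a contradiction.

Every (S) move, cycle elimination and rotation contains a promotion. Every (B) move is followed by an (S) move, and there are fewer than $n$ conversions. So the algorithm stops after $O(nm+n)$ moves, with a complete EFX allocation. ∎

### 5.4 A rainbow cycle lemma

**Lemma 8.** *Let $V$ be a nonempty finite set and let $|K|=r^2+1$. For each $p\in K$, let $F_p:V\to V$ take at most $r$ values. Then in polynomial time one can find $c\ge1$, distinct $t_1,\dots,t_c\in V$ and distinct $p_1,\dots,p_c\in K$ with $F_{p_a}(t_a)=t_{a+1}$ for all $a$, indices modulo $c$.*

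*Proof.* Independently for each $p$, choose $x_p$ uniformly from the image of $F_p$. Call $p'\in K$ *bad* if $F_p(x_{p'})\ne x_p$ for every $p\ne p'$. Conditional on $x_{p'}$, this has probability at most $(1-1/r)^{r^2}\le \exp(-r)$. The expected number of bad indices is at most $(r^2+1)\exp(-r)<1$.

So some choice has no bad index, and the method of conditional expectations finds one. Each $p'$ then has a successor $p\ne p'$ with $F_p(x_{p'})=x_p$. A cycle of the successor map gives a closed walk in $V$ whose steps use distinct maps. Any simple cycle in this walk, possibly a loop, is as required. ∎

### 5.5 Proof of Proposition 7

Throughout this proof, "wants", "cold", "envied" and "source" refer to the given terminal state $X$.

If every pool good is accepted by some source, Lemma 4 gives a complete EFX allocation. So suppose that no source accepts $p^*\in P$. Then all agents of $e(p^*)$ are envied, so none of them wants $P$.

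For each $s\in U$, some agent of $e(p^*)$ wants $X_s\cup P$. Hence $X_s$ consists of one good $g_s$, and that agent is incident with $g_s$. Since $|U|\ge2r^2$, some envied agent $i\in e(p^*)$ wants $P+g_s$ for at least $2r$ members $s$ of $U$. Put
$$T=\{s\in U:g_s\in R_i\},\qquad\text{so that }|T|\ge2r.$$

Say that $s\in U$ is *clear of* a good $p$ if no agent is incident with both $p$ and $g_s$. We use three facts.

- **(F1)** If $s\in T$, then $R_s\cap R_i=\{g_s\}$.
- **(F2)** If $p\notin R_i$, then all but at most $r$ members of $T$ are clear of $p$. Indeed, each agent of $e(p)$ differs from $i$, and so is incident with at most one good of $R_i$.
- **(F3)** If $p\in P$, no agent of $e(p)$ wants $P$, and $s$ is clear of $p$, then $s$ accepts $p$.

Call a member of $U$ *rich* if she wants $P$, and *poor* otherwise. In the allocations $Y$ built below, agents keep their goods unless stated otherwise.

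**Case 1: $U$ contains a rich agent $s$ and a poor agent $u$.**

Move $g_s$ to $u$, and give $P\cap R_s$ to $s$. Give each remaining pool good to an incident source other than $u$ if there is one, and otherwise to $s$.

Nobody is worse off, and $|Y_u|=2$. We have $Y_s\subseteq P$. An agent incident with a good of $Y_s\setminus R_s$ is envied or equals $u$, so she does not want $P$. All other sources hold only incident goods. Lemma 4 applies.

**Case 2: all members of $U$ are rich, and $T=U$.**

Take $s\in U$ such that $i$ wants $P+g_s$. This gives a conversion.

**Case 3: all members of $U$ are rich, and $T\ne U$.**

Fix $u\in U\setminus T$. By (F2), some $s\in T$ is clear of $g_u$. Let
$$D=\{p\in(P\cap R_s)\setminus R_u:\ e(p)\cap e(g_u)\ne\emptyset\}.$$
Each of the at most $r-1$ agents of $e(g_u)\setminus\{u\}$ differs from $s$, and so is incident with at most one good of $R_s$. Hence $|D|\le r-1$. By (F1), $D\cap R_i=\emptyset$. Build $Y$ in four steps.

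1. Move $g_u$ to $s$. Give $P\cap R_u$ to $u$, and give $(P\cap R_s)\setminus(R_u\cup D)$ to $s$.
2. Give each remaining pool good that is incident with a source other than $s$ to such a source.
3. Give each remaining good $z\in D$ to a member of $T$ who is clear of $z$ and has not yet received a good of $D$. This is possible because at least $r$ members of $T$ are clear of $z$, by (F2).
4. Give all remaining goods to $u$.

Nobody is worse off, since $u$ is rich. We check condition (b) of Lemma 4 for each source who may hold a non-incident good.

- For $s$, we have $Y_s\setminus R_s=\{g_u\}$. By the choice of $s$ and $D$, an agent incident with $g_u$ is incident with no other good of $Y_s$. Since $g_u$ is cold, she does not want $Y_s$.
- For $u$, we have $Y_u\subseteq P$. The goods of $Y_u\setminus R_u$ were placed in step 4, so only envied agents are incident with them. These agents do not want $P$.
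- Suppose $t$ received $z$ in step 3. Then $Y_t\setminus R_t=\{z\}$ and $Y_t\subseteq P+g_t$. An agent incident with $z$ is not incident with $g_t$, and she is either envied or equal to $s$. An envied agent does not want $P$. Agent $s$ is incident with no good of $Y_t$ except $z$: her pool goods outside $D$ were placed in step 1, and $t$ holds only one good of $D$.

Lemma 4 applies.

**Preparation for Cases 4 and 5.** From now on all members of $U$ are poor. Give each pool good that is incident with a source outside $U$ to such a source. Let $P_1$ be the set of remaining pool goods.

An agent incident with a good of $P_1$ is envied or belongs to $U$, so she does not want $P$. Facts (F2) and (F3) therefore give:

> $(\dagger)$ Given any $r+1$ members of $T$, each good of $P_1\setminus R_i$ is accepted by one of them.

It remains to place $P_1\cap R_i$ while leaving $r+1$ members of $T$ unused.

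**Case 4: all members of $U$ are poor, and $T\ne U$.**

Fix $u\in U\setminus T$. By (F3), a good of $P_1$ that $u$ does not accept is incident with an agent of $e(g_u)\setminus\{u\}$. There are at most $r-1$ such agents, and none of them is $i$. So $u$ accepts all but at most $r-1$ goods of $P_1\cap R_i$.

Give $u$ the goods of $P_1\cap R_i$ that she accepts. Give the others to distinct members of $T$, who then hold two goods each. At least $r+1$ members of $T$ remain for $(\dagger)$, and Lemma 4 applies.

**Case 5: all members of $U$ are poor, and $T=U$.**

For each source $t\notin U$, let $Y_t$ be her bundle after the preparation. By $(\ast)$, no agent other than $t$ wants $Y_t$. Add goods of $P_1\cap R_i$ to these bundles one at a time, for as long as this property can be maintained. The resulting bundles satisfy condition (b) of Lemma 4.

Let $L$ be the set of goods of $P_1\cap R_i$ that remain. By (F1) and the definition of $P_1$, every agent incident with a good of $L$ is envied. Fix $K\subseteq L$ with $|K|=\min\{|L|,\,r^2+1\}$.

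*Suppose first that $i$ does not want $(L\setminus K)+g_s$ for some $s\in U$.* Give $L\setminus K$ to $s$. Her bundle is then a set of cold goods contained in $R_i$. It is not wanted by $i$, and by $(\ast)$ it is not wanted by anyone else.

Give the goods of $K$ to distinct other members of $U$, who then hold two goods each. Use $r+1$ further members for $(\dagger)$. This requires at most $r^2+r+3\le2r^2$ members, as $r\ge3$. Lemma 4 applies.

*Suppose instead that $i$ wants $(L\setminus K)+g_s$ for every $s\in U$.* Since each $g_s$ is cold, $L\ne K$, and so $|K|=r^2+1$. For every source $t$ and every $p\in K$, we define a set $S(t,p)\subseteq X_t\cup P$ and an agent $j(t,p)\in e(p)$ who wants it.

- If $t\in U$, let $S(t,p)=(L\setminus K)+g_t$ and $j(t,p)=i$.
- If $t\notin U$, let $S(t,p)=Y_t+p$. Since $p$ could not be added to $Y_t$, some agent $j(t,p)\ne t$ wants this set. She does not want $Y_t$, so she lies in $e(p)$.

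Every $j(t,p)$ is envied. The map $F_p(t)=\operatorname{root}(j(t,p))$ sends sources to sources and takes at most $|e(p)|\le r$ values. Lemma 8 gives distinct sources $t_1,\dots,t_c$ and distinct goods $p_1,\dots,p_c\in K$ with $F_{p_a}(t_a)=t_{a+1}$.

At most one $t_a$ lies in $U$, since every $F_p$ sends all of $U$ to $\operatorname{root}(i)$. The bundles $Y_t$ are disjoint from one another, from $L$, and from the goods held by $U$. Hence the sets $S_a=S(t_a,p_a)$ are pairwise disjoint. Together with the agents $j_a=j(t_a,p_a)$, they form a rotation in $X$.

The five cases are exhaustive, and each construction takes polynomial time. This proves Proposition 7, and with it Theorem 3. ∎
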